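\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Periodicity of the Hodge slopes of \\ the iterates of an $F$-crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M,\varphi)$ be an $F$-crystal over a perfect field of characteristic $p$. By the work of Katz, the Hodge polygon of $\varphi^n$ stays at a bounded distance from $n$ times the Newton polygon of $\varphi$. We prove that the difference is a periodic function of $n$ with finitely many exceptions, and we bound the number of exceptions in terms of the rank and the largest Hodge slope alone. Neither the period nor the size of the exceptions admits such a bound. We deduce a characterization of the sequences that occur as the smallest Hodge slopes of the iterates. The periodicity is the Frobenius-linear form of a conjecture of Bruner on the Smith forms of the powers of an integer matrix. We also determine all principal ideal domains over which the linear form of this statement holds.
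\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. An $F$-crystal over $k$ has a Newton polygon and a Hodge polygon. When Frobenius is replaced by its $n$-th iterate, the Newton slopes are simply multiplied by $n$. The Hodge slopes obey no such rule. Katz \cite{Katz} proved that they grow like $n$ times the Newton slopes, with a bounded error. His estimates leave open how this error varies with $n$. In this paper we show that it is periodic apart from a uniformly bounded number of values of $n$.

Slopes are not affected by enlarging the perfect field $k$, so we assume from now on that $k$ is algebraically closed. Write $W=W(k)$ for its Witt ring, $K_0=W[1/p]$, and $\sigma$ for the Frobenius of both rings. An \emph{$F$-crystal} $(M,\varphi)$ of rank $r\geq1$ consists of a free $W$-module $M$ of rank $r$ and an injective $\sigma$-linear map $\varphi\colon M\to M$. For each $n\in\Z$ there are unique integers
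\[e_1(n)\leq e_2(n)\leq\cdots\leq e_r(n)\]
such that $\varphi^n(M)$ is spanned by $p^{e_1(n)}v_1,\dots,p^{e_r(n)}v_r$ for some basis $v_1,\dots,v_r$ of $M$. They are the \emph{Hodge slopes of $\varphi^n$}. For $n=1$ we call them the Hodge slopes of $(M,\varphi)$. Let $\lambda_1\leq\cdots\leq\lambda_r$ be the Newton slopes given by the Dieudonn\'e--Manin classification \cite{Manin}. If they are all equal, the $F$-crystal is \emph{isoclinic}. We put
\[\alpha_M(n):=e_1(n),\qquad \Delta_M(n):=\bigl(e_1(n)-n\lambda_1,\dots,e_r(n)-n\lambda_r\bigr)\in\Q^r.\]

\begin{definition}
Let $f$ be a function on $\Z$ or on $\Z_{>0}$. We call $f$ \emph{periodic with at most $C$ exceptions} if there is a periodic function on $\Z$ from which $f$ differs at no more than $C$ points. This periodic function is unique. We call it the \emph{periodic part} of $f$, and we call the points where it differs from $f$ the \emph{exceptions}.
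\end{definition}

The boundedness of $\Delta_M$ on $\Z_{>0}$ follows from \cite[Sections 1.4 and 1.5]{Katz}. Nygaard \cite{Nygaard} studied the Hodge slopes of the iterates of Frobenius on crystalline cohomology. For an isoclinic $F$-crystal, the largest value of $e_r(n)-e_1(n)$ is the level torsion $\ell_M$ of Vasiu \cite{Vasiu}, which Xiao \cite{Xiao} bounded in terms of the slopes. For linear maps, Bruner conjectured in 2013 that the Smith forms of the powers of an integer matrix vary periodically, and Noferini \cite{Noferini} proved that they do so from some point on.

The problem of periodicity changes its nature with the residue field.
\begin{itemize}
\item Over a finite residue field, an invertible matrix has finite order modulo each power of the maximal ideal. This accounts for eventual periodicity over $\Z$. It does the same for $F$-crystals defined over a finite field, where a power of $\varphi$ is linear.
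\item Over a residue field of characteristic $0$, one can appeal to the Skolem--Mahler--Lech theorem.
\item Over a general residue field of characteristic $p$, neither tool is available. The Skolem--Mahler--Lech theorem is false there \cite{Lech,Derksen}, and we will see that periodicity is false for linear maps.
\end{itemize}

A general $F$-crystal belongs to the third case. Nevertheless, we have the following result.

\begin{theorem}\label{theorem:main}
Let $(M,\varphi)$ be an $F$-crystal over $k$ of rank $r$ whose Hodge slopes are at most $e$. Then the function $\Delta_M$ on $\Z_{>0}$ is periodic with at most
\[2^{4r+1}r^2e^2\]
exceptions. If $k=\overline{\F}_p$, then every exception is smaller than $2^{r+1}r^3e$.
\end{theorem}

In particular, each series $\sum_{n>0}e_i(n)t^n$ is a rational function of $t$. The bound on the number of exceptions depends neither on $p$ nor on $k$. In contrast, the period cannot be bounded in terms of $r$, $e$ and $p$. If $k\neq\overline{\F}_p$, the same is true of the size of the exceptions; see Examples \ref{example:period} and \ref{example:late}. We do not claim that our bound is optimal. Example \ref{example:many} shows only that it has to grow at least linearly with $r$.

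For isoclinic $F$-crystals we can include the negative iterates and say more.

\begin{theorem}\label{theorem:isoclinic}
Let $(M,\varphi)$ be an isoclinic $F$-crystal of rank $r$, Newton slope $\lambda$ and level torsion $\ell_M$.
\begin{enumerate}[(i)]
\item The function $\alpha_M(n)-n\lambda$ on $\Z$ is periodic with at most $r^2\ell_M^2/4$ exceptions. At each exception it is larger than its periodic part.
\item The function $\Delta_M$ on $\Z$ is periodic with at most $4^{r-1}r^2\ell_M^2$ exceptions.
\end{enumerate}
\end{theorem}

Theorems \ref{theorem:main} and \ref{theorem:isoclinic} are proved in Section \ref{section:proof}. We attach to a lattice an integer, its depth, which records how far the lattice descends along a tower of fields $\kappa\supset\kappa^p\supset\kappa^{p^2}\supset\cdots$. Frobenius raises the depth by one, and in the isoclinic case an exception can arise only when two depths coincide. Descent along such towers is a familiar device for Diophantine problems in characteristic $p$; see Voloch \cite{Voloch} and Derksen \cite{Derksen}, and compare the work of Moosa and Scanlon \cite{MoosaScanlon} on Frobenius orbits.

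A function $\alpha$ is \emph{superadditive} if $\alpha(m+n)\geq\alpha(m)+\alpha(n)$ for all $m$ and $n$. Clearly $\alpha_M$ has this property. The next theorem says that, beyond superadditivity, we have found all the restrictions on $\alpha_M$.

\begin{theorem}\label{theorem:converse}\mbox{}
\begin{enumerate}[(i)]
\item Let $\alpha\colon\Z_{\geq0}\to\Z_{\geq0}$ satisfy $\alpha(0)=0$. Then $\alpha$ is the restriction of $\alpha_M$ for some $F$-crystal over $k$ if and only if $\alpha$ is superadditive and $\alpha(n)-n\lambda$ is eventually periodic for some $\lambda\in\Q$.
\item Suppose that $k\neq\overline{\F}_p$. Let $\lambda\in\Q$, and let $\alpha\colon\Z\to\Z$ satisfy $\alpha(0)=0$ and $\alpha(1)\geq0$. Then $\alpha=\alpha_M$ for some isoclinic $F$-crystal over $k$ of Newton slope $\lambda$ if and only if $\alpha$ is superadditive and there is a periodic function $c$ such that $\alpha(n)\geq n\lambda+c(n)$ for all $n$, with equality for all but finitely many $n$.
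\end{enumerate}
\end{theorem}

Since $e_r(n)=-\alpha_M(-n)$, part (ii) describes the smallest and the largest Hodge slopes simultaneously. We do not characterize the sequences of entire Hodge polygons. Theorem \ref{theorem:converse} is proved in Subsection \ref{subsection:converse}, and Subsection \ref{subsection:groups} extends Theorem \ref{theorem:main} to split reductive groups.

Finally we return to linear maps. Let $\SF(A)$ denote the Smith form of a matrix $A$ over a principal ideal domain. Its diagonal entries are defined up to units.

\begin{theorem}\label{theorem:linear}
For a principal ideal domain $R$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every square matrix $A$ over $R$ there are an integer $T>0$ and a diagonal matrix $D$ over $R$ such that $\SF(A^{n+T})=D\cdot\SF(A^n)$ for all large $n$.
\item For every prime element $\pi$ of $R$, the field $R/\pi R$ has characteristic $0$ or is algebraic over a finite field.
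\end{enumerate}
\end{theorem}

The case $R=\Z$ is the theorem of Noferini. We prove Theorem \ref{theorem:linear} in Section \ref{section:linear}, using the Skolem--Mahler--Lech theorem in one direction and Lech's counterexample in the other.

\section{Preliminaries}\label{section:pre}

\subsection{Notations}

An \emph{$F$-isocrystal} $(N,\varphi)$ is a finite-dimensional $K_0$-vector space with a $\sigma$-linear bijection. A \emph{lattice} is a finitely generated $W$-submodule that spans $N$. For two lattices $U$, $V$ and $n\in\Z$ we define
\[\alpha_{U,V}(n):=\max\{c\in\Z\mid\varphi^n(U)\subset p^cV\}.\]
Thus $\alpha_M=\alpha_{M,M}$. A lattice is an $F$-crystal with Hodge slopes at most $e$ if and only if it is stable under both $\varphi$ and $p^e\varphi^{-1}$. Its Newton slopes then lie in $[0,e]$. The Teichm\"uller representative of $x\in k$ is denoted by $[x]$.

The Hodge slopes and the Newton slopes of an $i$-th exterior power are the sums of $i$ of the original slopes with distinct indices. Hence
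\begin{equation}\label{equation:wedge}
\alpha_{\wedge^iM}(n)=e_1(n)+\cdots+e_i(n),
\end{equation}
and the smallest Newton slope of $\wedge^iM$ is $\lambda_1+\cdots+\lambda_i$.

\begin{lemma}[Katz]\label{lemma:katz}
Let $(M,\varphi)$ be an $F$-crystal of rank $r$ with smallest Newton slope $\lambda$. Then $(n-r)\lambda\leq\alpha_M(n)\leq n\lambda$ for all $n\geq0$.
\end{lemma}
\begin{proof}
The upper bound holds because the Newton polygon of $\varphi^n$ lies on or above its Hodge polygon \cite[Section 1.4]{Katz}. Let $l\leq r$ be the number of Hodge slopes smaller than $\lambda$. The sharp slope estimate \cite[Section 1.5]{Katz} states that $\alpha_M(m+l)\geq m\lambda$ for all $m>0$. Together with $\alpha_M(n)\geq0$, this gives the lower bound.
\end{proof}

\subsection{The level torsion}

Let $(M,\varphi)$ be isoclinic of Newton slope $\lambda$. We take the formula
\[\ell_M=\max\{e_r(n)-e_1(n)\mid n>0\}\]
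as the definition of the level torsion. It agrees with the original definition by \cite[Proposition 4.3]{Vasiu} and \cite[Section 2.2]{Xiao}. The mean of the numbers $e_i(n)$ is $n\lambda$, and $\alpha_M(-n)=-e_r(n)$. Therefore
\begin{equation}\label{equation:level}
\alpha_M(n)\geq n\lambda-\ell_M\qquad\text{for all }n\in\Z.
\end{equation}

\begin{lemma}[Xiao]\label{lemma:xiao}
If $(M,\varphi)$ is isoclinic of rank $r$ and its Hodge slopes are at most $e$, then $\ell_M\leq re$.
\end{lemma}
\begin{proof}
Dividing $\varphi$ by a power of $p$ does not change $\ell_M$. So we may suppose that the smallest Hodge slope is $0$, and also that the largest one is $e$. By \cite[Theorem 1.2 and its proof]{Xiao} we have $\ell_M\leq l_1\lambda+l_2(e-\lambda)$, where $l_1$ and $l_2$ count the Hodge slopes below and above $\lambda$. This is at most $re$.
\end{proof}

\subsection{The depth of a lattice}\label{subsection:depth}

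In this subsection we fix an isoclinic $F$-isocrystal $(N,\varphi)$ of dimension $r$ and slope $\lambda=s/d$, where $d>0$ and $\gcd(s,d)=1$. We also fix two lattices $U$ and $V$ in $N$. By the Dieudonn\'e--Manin classification we can make an identification
\[N=K_0^r,\qquad\varphi=b\sigma,\qquad b\in\GL_r(\Q_p),\qquad b^d=p^s.\]
A small $p$-adic perturbation of a basis of a lattice is again a basis of that lattice. Hence $U$ and $V$ have bases whose coordinates are finite sums $\sum_ip^i[x_i]$. Let $\kappa\subset k$ be the field generated over $\F_{p^d}$ by the finitely many $x_i$ that occur.

\begin{lemma}\label{lemma:cohen}
There is a closed subring $C\subset W$ with the following properties.
\begin{enumerate}[(i)]
\item The ring $C$ is a complete discrete valuation ring with uniformizer $p$ and residue field $\kappa$, and $\sigma(C)\subset C$.
\item For $j\ll0$, both $U$ and $V$ have bases with coordinates in $\sigma^j(C)[1/p]$.
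\end{enumerate}
\end{lemma}
\begin{proof}
Choose a separating transcendence basis $t_1,\dots,t_m$ of $\kappa$ over $\F_p$. Localize the $\Z_p$-algebra generated by $[t_1],\dots,[t_m]$ at the prime ideal $(p)$, and let $C'$ be the closure of the result in $W$. Then $C'$ is a complete discrete valuation ring with uniformizer $p$ and residue field $\F_p(t_1,\dots,t_m)$, and $\sigma(C')\subset C'$.

Let $\bar\theta$ be a primitive element of $\kappa$ over this field, and let $P\in C'[X]$ be a monic lift of its minimal polynomial. Let $\theta\in W$ be the root of $P$ lifting $\bar\theta$, and put $C:=C'[\theta]$. This is an unramified extension of $C'$ with residue field $\kappa$. Now $\bar\theta^p\in\kappa$ is a simple root of the reduction of $P^\sigma\in C'[X]$. By Hensel's lemma it lifts to a root of $P^\sigma$ in $C$, and to only one root in $W$. Hence $\sigma(\theta)\in C$, which proves (i).

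Let $\kappa'$ be the perfect closure of $\kappa$. The union of the rings $\sigma^j(C)$ is a subring of $W(\kappa')$ that maps onto $\kappa'$, so it is $p$-adically dense in $W(\kappa')$. Perturbing the chosen bases of $U$ and $V$ gives (ii).
\end{proof}

Fix such a ring $C$, and put $C_j:=\sigma^j(C)$ for $j\in\Z$. We have $C_{j+1}\subset C_j$, and the residue field of $C_j$ is $\kappa^{p^j}$.

\begin{definition}
The \emph{depth} $\dep(L)\in\Z\cup\{\pm\infty\}$ of a lattice $L\subset N$ is the supremum of the integers $j$ such that $L$ has a $W$-basis contained in $C_j[1/p]^r$.
\end{definition}

The depth depends on the choices made above. By Lemma \ref{lemma:cohen}, the depths of $U$ and $V$ are not $-\infty$.

\begin{lemma}\label{lemma:depth}
Let $L$ and $L'$ be lattices in $N$.
\begin{enumerate}[(i)]
\item We have $\dep(p^c\varphi^n(L))=\dep(L)+n$ for all $c,n\in\Z$.
\item Both $L+L'$ and $L\cap L'$ have depth at least $\min\{\dep(L),\dep(L')\}$.
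\item If $\sigma^d(L)=L$, then $\dep(L)=\infty$.
\item There is an integer $T>0$, divisible by $d$, such that $\varphi^T(L)=p^{T\lambda}L$ whenever $\dep(L)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $b\sigma$ maps $C_j[1/p]^r$ onto $C_{j+1}[1/p]^r$.

For (ii), suppose that $L$ and $L'$ both have bases in $C_j[1/p]^r$. By the theory of elementary divisors over $C_j$, there is a basis $v_1,\dots,v_r$ of $L$ in $C_j[1/p]^r$ such that $L'$ is spanned by vectors $p^{c_i}v_i$. Then $L+L'$ and $L\cap L'$ are also spanned by such vectors.

In (iii), the map $\sigma^d$ is a $\sigma^d$-linear bijection of $L$. As $k$ is algebraically closed, $L$ has a basis of fixed vectors. Their coordinates lie in $W(\F_{p^d})[1/p]$, and $W(\F_{p^d})$ is contained in every $C_j$ by Hensel's lemma.

We prove (iv). The field $\bigcap_j\kappa^{p^j}$ is perfect and finitely generated, so it is a finite field $\F_{p^T}$. It contains $\F_{p^d}$, so $d$ divides $T$. The ring $C_\infty:=W(\F_{p^T})$ lies in every $C_j$. Let $\dep(L)=\infty$. Choose $c$ with $L\subset L_0:=p^{-c}W^r$, and put $L_i:=L+p^iL_0$. Each $L_i$ has depth $\infty$ by (ii), and $pL_i\subset L_{i+1}\subset L_i$.

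We claim that each $L_i$ has a basis in $C_\infty[1/p]^r$. This is clear for $i=0$. Given such a basis of $L_i$, use it to identify $L_i/pL_i$ with $k^r$. For every $j$, the subspace $L_{i+1}/pL_i$ is spanned by vectors with coordinates in $\kappa^{p^j}$. Its reduced echelon basis is unique, so the coordinates of that basis lie in $\F_{p^T}$. Lifting them to $C_\infty$ proves the claim for $i+1$.

As $L_i=L$ for large $i$, we obtain $\sigma^T(L)=L$. Finally, $\varphi^T=b^T\sigma^T=p^{T\lambda}\sigma^T$.
\end{proof}

Every lattice $L$ lies between two lattices of the form $p^cW^r$, which have depth $\infty$. By Lemma \ref{lemma:depth}(ii), for each $j\in\Z\cup\{\infty\}$ there is thus a smallest lattice of depth at least $j$ containing $L$, and a largest one contained in $L$. For $j=\infty$ we denote them by $L^{\sharp}$ and $L^{\flat}$, so that $L^\flat\subset L\subset L^\sharp$.

\begin{lemma}\label{lemma:length}
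If $L\subset N$ is a lattice with $\varphi(L)\subset L$, then $\len(L^\sharp/L^\flat)\leq r\ell_L$.
\end{lemma}
\begin{proof}
Put $\tau:=\sigma^d=p^{-s}\varphi^d$. By \eqref{equation:level} we have $p^{\ell_L}\tau^i(L)\subset\tau^j(L)$ for all $i,j\in\Z$. Hence $L':=\sum_i\tau^i(L)$ and $L'':=\bigcap_j\tau^j(L)$ are lattices with $p^{\ell_L}L'\subset L''$. Both have depth $\infty$ by Lemma \ref{lemma:depth}(iii), so $L''\subset L^\flat\subset L^\sharp\subset L'$.
\end{proof}

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:isoclinic}}\label{section:proof}

We begin with the proposition that produces the periodic part and counts the exceptions.

\begin{proposition}\label{proposition:key}
Let $U$ and $V$ be lattices in an isoclinic $F$-isocrystal of slope $\lambda$. With the notations of Subsection \ref{subsection:depth}, the function $\alpha_{U^\sharp,V^\flat}(n)-n\lambda$ is periodic on $\Z$. Moreover,
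\[\alpha_{U,V}(n)\geq\alpha_{U^\sharp,V^\flat}(n)\qquad\text{for all }n\in\Z,\]
and the inequality is strict for at most $\len(U^\sharp/U)\cdot\len(V/V^\flat)$ values of $n$.
\end{proposition}
\begin{proof}
The periodicity follows from Lemma \ref{lemma:depth}(iv), and the inequality from the inclusions $U\subset U^\sharp$ and $V^\flat\subset V$.

Put $U_0:=U$. As long as $\dep(U_i)$ is finite, let $U_{i+1}$ be the smallest lattice that contains $U_i$ and has depth greater than $\dep(U_i)$. Then $U_i\subsetneq U_{i+1}\subset U^\sharp$. The process therefore stops, and yields a chain
\[U=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_u=U^\sharp,\qquad u\leq\len(U^\sharp/U).\]
Similarly, put $V_0:=V$. As long as $\dep(V_j)$ is finite, let $V_{j+1}$ be the largest lattice that is contained in $V_j$ and has depth greater than $\dep(V_j)$. We get a chain
\[V=V_0\supsetneq V_1\supsetneq\cdots\supsetneq V_v=V^\flat,\qquad v\leq\len(V/V^\flat).\]
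In each chain, only the last term has infinite depth. Consider the set
\[E:=\{\dep(V_j)-\dep(U_i)\mid0\leq i<u,\ 0\leq j<v\},\]
which has at most $uv$ elements. Let $n\notin E$, and suppose that $\varphi^n(U)\subset p^cV$. It suffices to show that $\varphi^n(U^\sharp)\subset p^cV^\flat$.

Among the pairs $(i,j)$ with $\varphi^n(U_i)\subset p^cV_j$, choose one with $i+j$ maximal. Assume that $(i,j)\neq(u,v)$. Then
\[\dep(U_i)+n\neq\dep(V_j).\]
Indeed, either exactly one side is infinite, or both sides are finite and we use $n\notin E$.

If $\dep(U_i)+n<\dep(V_j)$, then $i<u$. The lattice $p^c\varphi^{-n}(V_j)$ contains $U_i$, and by Lemma \ref{lemma:depth}(i) its depth exceeds $\dep(U_i)$. Hence it contains $U_{i+1}$.

If $\dep(U_i)+n>\dep(V_j)$, then $j<v$. The lattice $p^{-c}\varphi^n(U_i)$ is contained in $V_j$, and its depth exceeds $\dep(V_j)$. Hence it is contained in $V_{j+1}$.

Both cases contradict the maximality of $i+j$. Therefore $(i,j)=(u,v)$.
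\end{proof}

\begin{remark}\label{remark:finite}
If $k=\overline{\F}_p$, then $\kappa$ is finite and $C_j=C$ for all $j$. In this case $U^\sharp=U$ and $V^\flat=V$, so there are no exceptions.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem:isoclinic}}]
Apply Proposition \ref{proposition:key} with $U=V=M$. By Lemma \ref{lemma:length}, the two lengths occurring there have sum at most $r\ell_M$. Their product is thus at most $r^2\ell_M^2/4$, which proves (i).

The $F$-crystal $\wedge^iM$ is isoclinic of rank $\binom ri$. Its level torsion is at most $i\ell_M$, since
\[\sum_{j=1}^i\bigl(e_{r+1-j}(n)-e_j(n)\bigr)\leq i\bigl(e_r(n)-e_1(n)\bigr).\]
By \eqref{equation:wedge} and (i), the sum of the first $i$ coordinates of $\Delta_M$ is periodic with at most $\binom ri^2r^2\ell_M^2/4$ exceptions. These partial sums determine $\Delta_M$. As $\sum_i\binom ri^2\leq4^r$, we obtain (ii).
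\end{proof}

For a general $F$-crystal we show that, from an explicit point on, $\alpha_M(n)$ depends only on the part of smallest slope. The auxiliary lattice $M^+$ in the proof is the usual one in the construction of slope filtrations; compare \cite{Katz,Zink}.

\begin{lemma}\label{lemma:reduction}
Let $(M,\varphi)$ be a non-isoclinic $F$-crystal of rank $r$, and let $\lambda<\lambda'$ be its two smallest distinct Newton slopes. Write $M[1/p]=N_\lambda\oplus N'$, where $N_\lambda$ is isoclinic of slope $\lambda$ and the slopes of $N'$ are at least $\lambda'$. Let $\pr$ be the projection onto $N_\lambda$, and put $U:=\pr(M)$ and $V:=M\cap N_\lambda$. Then
\[\alpha_M(n)=\alpha_{U,V}(n)\qquad\text{for all }n\geq r\,\frac{\lambda'+\lambda}{\lambda'-\lambda}.\]
\end{lemma}
\begin{proof}
Write $\lambda=s/d$, and put $\tau:=p^{-s}\varphi^d$ and $a:=\lfloor r\lambda\rfloor$. Lemma \ref{lemma:katz} gives $\tau^j(M)\subset p^{-a}M$ for all $j\geq0$. Hence $M^+:=\sum_{j\geq0}\tau^j(M)$ is a lattice with
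\[M\subset M^+\subset p^{-a}M,\qquad\tau(M^+)\subset M^+.\]

We claim that $\pr(M^+)\subset M^+$. The operator $\tau$ maps the lattice $\pr(M^+)$ of $N_\lambda$ into itself. As $\tau$ has slope $0$ on $N_\lambda$, it maps this lattice onto itself. Given $y\in\pr(M^+)$, we can thus find for each $j\geq0$ an element $x_j\in M^+$ with $y=\tau^j(\pr(x_j))$. Then
\[\tau^j(x_j)-y=\tau^j\bigl(x_j-\pr(x_j)\bigr).\]
The right-hand side tends to $0$, because the $x_j$ are bounded and $\tau$ has positive slopes on $N'$. Since $M^+$ is closed, it contains $y$. This proves the claim.

Put $M':=M\cap N'$. By the claim, $(1-\pr)(M)\subset M^+\cap N'\subset p^{-a}M'$. Applying Lemma \ref{lemma:katz} to $M'$, we find that $\varphi^n(1-\pr)(M)\subset p^mM$ for an integer
\[m\geq(n-r)\lambda'-r\lambda.\]
For $n$ as in the statement we have $m\geq n\lambda$. So for every integer $c\leq n\lambda$, the inclusion $\varphi^n(M)\subset p^cM$ is equivalent to $\varphi^n(U)\subset p^cM$, that is, to $\varphi^n(U)\subset p^cV$.

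It remains to note that both numbers in question are at most $n\lambda$. For $\alpha_M(n)$ this is Lemma \ref{lemma:katz}. As $V\subset U$, the same lemma gives $\alpha_{U,V}(n)\leq\alpha_U(n)\leq n\lambda$.
\end{proof}

\begin{corollary}\label{corollary:smallest}
Let $(M,\varphi)$ be an $F$-crystal of rank $r$ with Hodge slopes at most $e$ and smallest Newton slope $\lambda$. Suppose that each Newton slope different from $\lambda$ is at least $\lambda+\epsilon$, where $\epsilon>0$. Then $\alpha_M(n)-n\lambda$ is periodic on $\Z_{>0}$ with finitely many exceptions. At most $r^4e^2$ of them are greater than or equal to $2re/\epsilon$, and none of them is if $k=\overline{\F}_p$.
\end{corollary}
\begin{proof}
Define $U$ and $V$ as in Lemma \ref{lemma:reduction}, or put $U=V=M$ if $M$ is isoclinic. In both cases $\alpha_M(n)=\alpha_{U,V}(n)$ for $n\geq2re/\epsilon$. The lattices $U$ and $V$ are stable under $\varphi$ and $p^e\varphi^{-1}$. By Lemma \ref{lemma:xiao}, their level torsions are at most $re$. By Lemma \ref{lemma:length}, the lengths of $U^\sharp/U$ and $V/V^\flat$ are at most $r^2e$. Now apply Proposition \ref{proposition:key} and Remark \ref{remark:finite}.
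\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem:main}}]
Let $1\leq i\leq r$. The $F$-crystal $\wedge^iM$ has rank $\binom ri$ and Hodge slopes at most $re$. Each of its Newton slopes differs from the smallest one by a sum
\[(\lambda_{j_1}-\lambda_1)+\cdots+(\lambda_{j_i}-\lambda_i),\qquad j_1<\cdots<j_i.\]
The terms of this sum are non-negative. The denominators of the $\lambda_j$ are at most $r$, so a non-zero term is at least $1/r^2$. Hence Corollary \ref{corollary:smallest} applies to $\wedge^iM$ with $\epsilon=1/r^2$.

By \eqref{equation:wedge}, the sum of the first $i$ coordinates of $\Delta_M$ is periodic with at most $2\binom rir^3e+\binom ri^4r^2e^2$ exceptions. Summing over $i$, we see that $\Delta_M$ is periodic with at most
\[2^{r+1}r^3e+16^rr^2e^2\leq2^{4r+1}r^2e^2\]
exceptions. If $k=\overline{\F}_p$, the same corollary shows that every exception is smaller than $2\binom rir^3e\leq2^{r+1}r^3e$ for some $i$.
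\end{proof}

\begin{example}\label{example:period}
Let $T\geq2$, and let $x\in k$ have degree $T$ over $\F_p$. Take $\varphi=p\sigma$ on $K_0^2$, and let $M$ be spanned by $([x],1)$ and $(p,0)$. Then $\sigma^n(M)$ is the inverse image in $W^2$ of the line through $(x^{p^n},1)$ in $k^2$. Hence $\Delta_M(n)=(0,0)$ if $T$ divides $n$, and $\Delta_M(n)=(-1,1)$ otherwise. Thus every period $T\geq2$ occurs for an $F$-crystal of rank $2$ with Hodge slopes $0$ and $2$.
\end{example}

\begin{example}\label{example:late}
Let $t\in k$ be transcendental over $\F_p$, and let $m\geq2$. Put $v_1:=(1,[t],[t]^2)\in W^3$. Let $\xi\colon W^3\to W$ be the linear form determined by
\[\xi(1,X,X^2)=(X-[t])(X-[t]^{p^m}).\]
It is surjective and kills $v_1$. Complete $v_1$ to a basis $v_1,v_2,v_3$ of $W^3$ with $\xi(v_2)=0$ and $\xi(v_3)=1$. Let $M$ be spanned by $p^{-1}v_1,v_2,pv_3$, and take $\varphi=p^2\sigma$.

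In this basis of $M$, all entries of the matrix of $\sigma^n$ lie in $p^{-1}W$, except for the $(3,1)$ entry
\[p^{-2}\xi(\sigma^n(v_1))=p^{-2}\bigl([t]^{p^n}-[t]\bigr)\bigl([t]^{p^n}-[t]^{p^m}\bigr).\]
So $(M,\varphi)$ is an isoclinic $F$-crystal of rank $3$ with Hodge slopes $0,2,4$. We have $\alpha_M(n)=2n-2$ for all $n\neq0,m$, whereas $\alpha_M(m)\geq2m-1$. Thus the arbitrary integer $m$ is an exception.
\end{example}

\section{Applications}\label{section:applications}

\subsection{The smallest Hodge slopes of the iterates}\label{subsection:converse}

The conditions in Theorem \ref{theorem:converse} are necessary by Theorems \ref{theorem:main} and \ref{theorem:isoclinic}. It remains to construct $F$-crystals with prescribed $\alpha_M$.

\begin{proof}[\textbf{Proof of Theorem \ref{theorem:converse}}]
We start with (i). The function $\alpha$ is non-decreasing, since it is superadditive and non-negative. Choose $n_0,T\geq1$ such that $\alpha(n+T)=\alpha(n)+T\lambda$ for $n\geq n_0$. Choose $B$ such that $|\alpha(n)-n\lambda|\leq B$ for all $n\geq0$. Put $r:=n_0+T$, let $M$ be free with basis $v_0,\dots,v_{r-1}$, and define $v_n:=v_{n-T}$ for $n\geq r$. There is a $\sigma$-linear endomorphism $\varphi_0$ of $M$ with
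\[\varphi_0(v_i)=p^{\alpha(i+1)-\alpha(i)}v_{i+1}\qquad\text{for all }i\geq0.\]
We have $\varphi_0^n(v_i)=p^{\alpha(i+n)-\alpha(i)}v_{i+n}$. By superadditivity, $\varphi_0^n$ is divisible by $p^{\alpha(n)}$. The case $i=0$ shows that it is not divisible by $p^{\alpha(n)+1}$.

The map $\varphi_0$ is not injective, so we perturb it. Let $\psi$ be the $\sigma$-linear map that sends $v_{r-1}$ to $v_0$ and the other basis vectors to $0$. Put $\varphi:=\varphi_0+p^m\psi$ for an integer $m>\lambda+3B$. The vectors $\varphi(v_0),\dots,\varphi(v_{r-2})$ are non-zero multiples of $v_1,\dots,v_{r-1}$, and $\varphi(v_{r-1})$ has a non-zero $v_0$-coordinate. Hence $(M,\varphi)$ is an $F$-crystal.

The difference $\varphi^n-\varphi_0^n$ is a sum of products. Each of them consists of $j\geq1$ factors $p^m\psi$ and of $j+1$ powers of $\varphi_0$ whose exponents add up to $n-j$. The valuation of such a product is at least
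\[jm+(n-j)\lambda-(j+1)B\geq n\lambda+j(m-\lambda-2B)>n\lambda+B\geq\alpha(n).\]
Therefore $\alpha_M(n)=\alpha(n)$ for all $n\geq0$.

We turn to (ii). Let $T$ be a period of $c$, and put $w(n):=n\lambda+c(n)$. Then $w(n+T)=w(n)+T\lambda$, and $w$ agrees with $\alpha$ outside the finite set
\[E:=\{n\in\Z\mid\alpha(n)>w(n)\}.\]
It follows that $T\lambda$ and all values of $w$ are integers. Let $A$ be the $F$-isocrystal with basis $(u_i)_{i\in\Z/T\Z}$ and $\varphi(u_i)=p^{w(i+1)-w(i)}u_{i+1}$. It is isoclinic of slope $\lambda$. Put $q:=\#E+1$ and $N:=A\otimes(K_0^q,\sigma)$.

Choose $t\in k$ transcendental over $\F_p$, and put $x:=(1,[t],\dots,[t]^{q-1})\in W^q$. The elements $t^{p^n}$, $n\in\Z$, are distinct. By the Vandermonde determinant, any $q$ of the vectors $\sigma^n(x)$ form a basis of $W^q$. Consequently, the vectors
\[z_n:=p^{w(n)-\alpha(n)}u_n\otimes\sigma^n(x),\qquad n\in\Z,\]
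span $N$. They are bounded, so they generate a lattice $M$. We have
\[\varphi^n(z_i)=p^{\alpha(i+n)-\alpha(i)}z_{i+n}\qquad\text{for all }i,n\in\Z.\]
By superadditivity, $\alpha_M(n)\geq\alpha(n)$ for all $n$. In particular $(M,\varphi)$ is an $F$-crystal, as $\alpha(1)\geq0$.

Since $\varphi^n(z_0)=p^{\alpha(n)}z_n$, it suffices to prove that $z_n\notin pM$. Choose a linear form $\xi\colon W^q\to W$ with $\xi(\sigma^n(x))=1$ and $\xi(\sigma^i(x))=0$ for all $i\in E\setminus\{n\}$. Let $\eta$ be the linear form on $A$ with $\eta(u_i)=1$ for all $i$. The form $p^{\alpha(n)-w(n)}\eta\otimes\xi$ takes the value $1$ on $z_n$, the value $0$ on $z_i$ for $i\in E\setminus\{n\}$, and values in $W$ on $z_i$ for $i\notin E$. It therefore maps $M$ into $W$, and $z_n\notin pM$.
\end{proof}

\begin{example}\label{example:many}
Let $E$ be any finite set of integers containing $0$. Define $\alpha(0)=0$, $\alpha(n)=2n-1$ for $n\in E\setminus\{0\}$, and $\alpha(n)=2n-2$ for $n\notin E$. This function is superadditive. If $k\neq\overline{\F}_p$, the construction above with $T=1$ gives an isoclinic $F$-crystal of rank $\#E+1$, with Hodge slopes at most $4$, for which $E$ is the set of exceptions of $\alpha_M(n)-2n$.
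\end{example}

\subsection{Split reductive groups}\label{subsection:groups}

Let $G$ be a split reductive group over $\Z_p$, with a chosen split maximal torus and Borel subgroup containing it. For $g\in G(K_0)$ and $n>0$, the Cartan decomposition gives a unique dominant cocharacter $\mu_n$ such that
\[g\,\sigma(g)\cdots\sigma^{n-1}(g)\in G(W)\,\mu_n(p)\,G(W).\]

\begin{corollary}
There is a rational cocharacter $\nu$ such that $\mu_n-n\nu$ is periodic with finitely many exceptions. The number of exceptions is bounded in terms of the root datum of $G$ and of $\mu_1$.
\end{corollary}
\begin{proof}
Let $\chi$ be an antidominant weight. Choose a representation $\rho$ of $G$ on a free $\Z_p$-module whose generic fiber is irreducible with lowest weight $\chi$. After extending scalars to $W$, the operator $\varphi:=p^{-\langle\chi,\mu_1\rangle}\rho(g)\sigma$ defines an $F$-crystal $M$ with
\[\alpha_M(n)=\langle\chi,\mu_n\rangle-n\langle\chi,\mu_1\rangle.\]
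Its rank and its Hodge slopes depend only on the root datum, on $\chi$ and on $\mu_1$. Apply Theorem \ref{theorem:main}, letting $\chi$ run through a basis of the rational character space that consists of antidominant weights.
\end{proof}

\section{Smith forms of the powers of a matrix}\label{section:linear}

We will use the Skolem--Mahler--Lech theorem \cite{Lech} in the following form. Let $g$ be an endomorphism of a finite-dimensional vector space over a field of characteristic $0$, let $x$ be a vector, and let $S$ be a subspace. Then the set $\{j\geq0\mid g^j(x)\in S\}$ is eventually periodic.

For a matrix $B$ over a discretely valued field, $v(B)$ denotes the smallest valuation of an entry of $B$.

\begin{lemma}\label{lemma:linear}
Let $\mathcal{O}$ be a complete discrete valuation ring with uniformizer $\pi$ whose residue field has characteristic $0$ or is algebraic over a finite field. Let $B$ be a square matrix over $\mathcal{O}$ that is not nilpotent, and let $\lambda$ be the smallest valuation of an eigenvalue of $B$. Then $v(B^n)-n\lambda$ is eventually periodic.
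\end{lemma}
\begin{proof}
Write $\lambda=s/d$, and put $\tau:=\pi^{-s}B^d$. The slope factorization of the characteristic polynomial decomposes the underlying vector space as $N_\lambda\oplus N'$. Here the eigenvalues of $B$ have valuation $\lambda$ on $N_\lambda$, and larger (possibly infinite) valuation on $N'$. Let $\pr$ be the projection onto $N_\lambda$. On $N'$, the powers of $\tau$ tend to $0$. On $N_\lambda$, both $\tau$ and $\tau^{-1}$ are integral over $\mathcal{O}$, so there is a lattice $L\subset N_\lambda$ with $\tau(L)=L$.

Fix $0\leq i<d$. As $B$ is invertible on $N_\lambda$, the function $g\mapsto v(B^i\circ g\circ\pr)$ is bounded above and below on $\GL(L)$. It follows that
\[v(B^{i+dj})-js=v(B^i\circ\tau^j\circ\pr)\qquad\text{for all large }j.\]
It also follows that, for a suitable $m$, the right-hand side depends only on $\bar\tau^j$, where $\bar\tau$ is the image of $\tau$ in $\GL(L/\pi^mL)$. Moreover, for each $c$ among its finitely many values, the condition that it be at least $c$ says that $\bar\tau^j$ lies in a certain $\mathcal{O}$-submodule of $\End(L/\pi^mL)$.

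Suppose that the residue field is algebraic over $\F_p$. Then the reduction of $\bar\tau$ modulo $\pi$ has finite order, and every element of the kernel of this reduction has $p$-power order. So $\bar\tau$ has finite order, and we are done.

Suppose that the residue field has characteristic $0$. Then $\mathcal{O}$ contains a coefficient field, over which $\End(L/\pi^mL)$ has finite dimension. We conclude by applying the Skolem--Mahler--Lech theorem to multiplication by $\bar\tau$ on this space.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem:linear}}]
Assume (b), and let $A$ be a square matrix over $R$. Let $r_0$ be the number of its non-zero eigenvalues, counted with multiplicity. For large $n$, exactly $r_0$ invariant factors of $A^n$ are non-zero.

Let $1\leq i\leq r_0$ and $B:=\wedge^iA$. The product of the first $i$ invariant factors of $A^n$ is the greatest common divisor of the entries of $B^n$. If a prime element $\pi$ divides it, then $B$ is nilpotent modulo $\pi$, so $\pi$ divides all non-leading coefficients of the characteristic polynomial of $B$. As $B$ is not nilpotent, this leaves a finite set of primes that does not depend on $n$.

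Apply Lemma \ref{lemma:linear} to the completions of $R$ at these primes, for all $i\leq r_0$, and let $T$ be a common period. For each $i\leq r_0$ and each prime, the valuation of the $i$-th invariant factor of $A^n$ then changes by a constant when a large $n$ is replaced by $n+T$. This constant is non-negative because the valuations are, and it vanishes for almost all primes. Thus (a) holds.

Now assume that (b) fails. Then there are a prime element $\pi$ of residue characteristic $p>0$ and an element $x\in R$ whose image in $R/\pi R$ is transcendental over $\F_p$. Let $g$ be the diagonal matrix with entries $1+x,x,1$. The vectors
\[v_1=(1+x,x,1),\qquad v_2=(1,1,0),\qquad v_3=(1,0,0)\]
form a basis of $R^3$, and the $v_3$-coordinate of $(y_1,y_2,y_3)$ is $y_1-y_2-y_3$. Let $A$ be the matrix of $\pi^2g$ in the basis $\pi^{-1}v_1,v_2,\pi v_3$. Its entries lie in $R$. For $n>0$, the $(3,1)$ entry of $A^n$ is
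\[\pi^{2n-2}\bigl((1+x)^{n+1}-x^{n+1}-1\bigr),\]
and the other entries are divisible by $\pi^{2n-1}$. The expression in parentheses is Lech's sequence \cite{Lech}. It vanishes modulo $\pi$ exactly when $n+1$ is a power of $p$.

Hence $u(n):=v(A^n)-2n$, computed with the $\pi$-adic valuation, is different from $-2$ exactly when $n+1$ is a power of $p$. If (a) held, then $u(n+T)-u(n)$ would be constant for large $n$. The constant would be $0$, because $u(n)=-2$ on a set of density $1$. The set of powers of $p$ would then be eventually periodic, which is false. So (a) fails.
\end{proof}

\end{document}
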